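\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Q}{{\rm Q}}
\newcommand{\PAm}{{\rm PA}^-}
\newcommand{\ID}{{\rm I}\Delta_0}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Pow}{{\rm Pow}}
\newcommand{\Spl}{{\rm Spl}}
\newcommand{\Par}{{\rm Par}}
\newcommand{\Word}{{\rm Word}}
\newcommand{\CF}{{\rm CFCon}}
\newcommand{\gn}[1]{\ulcorner #1\urcorner}

\title{\bf Extensions of Robinson's Arithmetic That Prove\\ Their Own Cut-Free Consistency}
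\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G\"odel's second incompleteness theorem holds for Hilbert-style consistency in every consistent r.e.\ extension of Robinson's arithmetic $\Q$, and for cut-free consistency in $\ID$. It has been an open problem whether the cut-free version also holds for all extensions of $\Q$.

We show that it does not. The theory $\PAm$ of discretely ordered semirings has an extension by one true $\Pi_1$ sentence which proves that no binary word is a Herbrand, tableau or cut-free sequent refutation of that extension. Over $\ID$ this statement is equivalent to the usual one. The proof rests on an exponential lower bound for cut-free proofs in $\PAm$, obtained from P\'olya's theorem on the set where a polynomial is small. With a different side condition on codes, the self-verifying theory can also contain division by fixed numbers and any r.e.\ set of true universal sentences.
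\end{abstract}

\section{Introduction}

By a theorem of Pudl\'ak \cite{Pud85}, no consistent r.e.\ extension of $\Q$ proves its own Hilbert-style consistency. Cut elimination has a superexponential cost, so in a weak theory the absence of \emph{cut-free} refutations is a weaker assertion. Paris and Wilkie \cite{PW81} proposed this assertion as a means of separating fragments of arithmetic by $\Pi_1$ sentences. This raised the problem of finding the theories in which it obeys the second incompleteness theorem. For bounded arithmetic the problem has been solved. For $\Q$ and its weak extensions it is recorded as open by Salehi \cite{Sal10}, whose paper ends by asking for a {\sc Book} proof of the theorem for all theories containing $\Q$. The closest earlier results are the following.

\smallskip
\noindent$\bullet$ P.~Pudl\'ak \cite{Pud85} proved the theorem for Herbrand consistency in finite extensions of $\ID+{\rm Exp}$ and asked about weaker theories. He also showed that a finitely axiomatized sequential theory proves its own Herbrand consistency on a definable cut. That cut is defined with unbounded quantifiers.

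\noindent$\bullet$ Z.~Adamowicz and P.~Zbierski \cite{AZ01,Ada02} proved the theorem for $\ID+\Omega_m$ with $m\geqslant2$, and S.~Salehi \cite{Sal10} proved it for $\ID+\Omega_1$ and $\ID$. Stronger unprovability results are in \cite{Kol06,Sal12}.

\noindent$\bullet$ D.~E.~Willard \cite{Wil02} proved it for the tableau consistency of $\ID$. He also found a long true $\Pi_1$ sentence $V$ such that it holds for all consistent finite extensions of $\Q+V$.

\noindent$\bullet$ In the opposite direction, Willard \cite{Wil01} built theories that prove their own tableau consistency, and F.~Pakhomov \cite{Pak19} built a natural theory that proves its own Hilbert-style consistency. Multiplication is not total in these theories. Willard \cite{Wil09} also found an axiomatization of $\ID$ that evades the theorem for Herbrand proofs with terms written out in full. That result does not cover tableaux or shared subterms, where $2^{2^n}$ can be named in $O(n)$ steps.

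\noindent$\bullet$ A.~Bezboruah and J.~C.~Shepherdson \cite{BS76} showed, for one coding, that $\PAm$ proves no consistency statement, by constructing a ring that contains a spurious refutation. A.~Visser \cite{Vis26} recently did the same, for another coding, for $\PAm$ together with all true universal sentences.
\smallskip

We answer the question in the negative. Each of the following theories has an extension by one true $\Pi_1$ sentence that proves its own Herbrand, tableau and cut-free sequent consistency. Shared subterms and quantifier-free cuts are allowed.

\begin{enumerate}
\item[(I)] $\PAm$, where refutations are coded by binary words (Theorem~\ref{main}). The extension is finitely axiomatized and, by \cite{Jer12}, sequential.
\item[(II)] $\PAm$ together with division by finitely many fixed numbers and any r.e.\ set of true universal sentences. Here a code $x$ is required to be such that all numbers up to a fixed power of $x$ are Cantor pairs (Corollary~\ref{cortame}).
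\item[(III)] $\Q$, with no side condition on codes, for every rudimentary refutation predicate that explicitly forbids some ending of a code (Corollary~\ref{corQ}).
\end{enumerate}

The side conditions in (I) and (II) do not mention proofs, and $\ID$ proves that every number satisfies them. So these consistency statements are $\Pi_1$ sentences which, over $\ID$, are the usual ones. Below $\ID$, equivalent arithmetizations need not remain equivalent. Our results hold for all arithmetizations in the stated classes; we do not claim them for every bounded formula that defines refutations in $\N$.

The self-referential axiom, and the argument by a least refutation, follow Willard \cite{Wil01}. In his systems a refutation cannot name a number as large as its own code. In ours it can name much larger numbers. We show instead that it cannot recognize them as words. To this end we factor a power of two into two real numbers which, as far as the refutation can tell, are integers.

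Section~2 reduces self-verification to a lower bound on refutations. Section~3 proves that lower bound for $\PAm$. Section~4 treats (II) and (III), and Section~5 lists what remains open.

\section{Basic Definitions and Arithmetizations}

The first subsection introduces one measure of size for all the cut-free calculi. The second fixes the consistency statements and contains the only use of self-reference.

\subsection{Herbrand Refutations}

Formulas are taken in negation normal form, and $\neg\varphi$ stands for the negation normal form of the negation of $\varphi$. As in \cite{Sal10}, we Skolemize without prenexing. Each occurrence of a subformula $\exists v\,\psi(v,\bar y)$ in an axiom gets its own function symbol $\mathfrak f_{\exists v\psi}$, whose arguments are the free variables $\bar y$.

\begin{definition}
Let $\A$ be a structure for the Skolemized language and let $D$ be a nonempty subset of it. For subformulas of axioms, with arbitrary parameters from $\A$, define \emph{$D$-truth} $\A\models_D\varphi$ as follows. Literals, $\wedge$ and $\vee$ have their usual meaning, and
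\begin{itemize}
\item $\A\models_D\forall v\,\psi(v,\bar a)$ iff $\A\models_D\psi(b,\bar a)$ for all $b\in D$;
\item $\A\models_D\exists v\,\psi(v,\bar a)$ iff $\A\models_D\psi(\mathfrak f_{\exists v\psi}(\bar a),\bar a)$.
\end{itemize}
A \emph{term set} is a finite set $\Lambda$ of closed terms of the Skolemized language that contains $0$ and is closed under subterms. It \emph{refutes} a theory $T$ if there is no $\A$ in which all axioms of $T$ are $D$-true, where $D$ is the set of values of the terms in $\Lambda$.
\end{definition}

The size $|\Lambda|$ counts distinct subterms only. Neither the length of the terms nor propositional reasoning is charged for.

\begin{lemma}\label{size}
Suppose that $T$ has one of the following, written with $s$ symbols:
\begin{enumerate}
\item[\rm(1)] a set of terms that admits no $T$-evaluation in the sense of \cite{Sal10}, possibly written with shared subterms;
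\item[\rm(2)] a closed tableau or a cut-free sequent refutation, with quantifier-free cuts allowed.
\end{enumerate}
Then $T$ is refuted by a term set with at most $2s$ elements.
\end{lemma}

\begin{proof}
(1) A $T$-evaluation is a truth assignment to the atomic formulas over the given terms that respects equality and satisfies the available Skolem instances of $T$. Let $\Lambda$ consist of $0$ and the subterms of the given terms. If the axioms were $D$-true in $\A$, then by induction on formulas all Skolem instances formed with terms from $\Lambda$ would be true in $\A$. Truth in $\A$ would then be a $T$-evaluation.

(2) A sequent refutation read from its root is a closed tableau, so we consider tableaux. The rules for $\neg$ and $\to$ introduce no terms, so we may work in negation normal form. Rename the parameters so that distinct $\exists$-steps introduce distinct ones, each occurring only below its step. Replace all other parameters, and the terms used in vacuous $\forall$-steps, by $0$. End each branch as soon as it closes. If it closes on a pair $\varphi,\neg\varphi$ of non-literals, continue it in the usual way until its extensions close on literals. This takes one new parameter for each quantifier of $\varphi$, and the new $\forall$-steps use only these parameters.

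Now go down from the root and replace the parameter introduced for $\exists v\,\psi(v,\bar t)$ by $\mathfrak f_{\exists v\psi}(\bar t)$. Let $\Lambda$ consist of $0$ and the images of all subterms of the terms used in quantifier steps. This is a term set with at most $2s$ elements. Suppose the axioms are $D$-true in $\A$. Every rule then takes a branch of $D$-true sentences to at least one such branch. This includes equality axioms, replacement of equals in literals, and quantifier-free cuts. Such a branch has no complementary literals, so the tableau is not closed.
\end{proof}

\subsection{Arithmetization}

The language is $\langle0,\s,+,\cdot,\leqslant\rangle$. We write $\underline n$ for numerals and $x<y$ for $\neg\,y\leqslant x$. The axioms of $\Q$ are the universal closures of
\begin{gather*}
\s x\neq0,\qquad \s x=\s y\to x=y,\qquad x\neq0\to\exists y\,(x=\s y),\qquad x\leqslant y\leftrightarrow\exists z\,(z+x=y),\\
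x+0=x,\qquad x+\s y=\s(x+y),\qquad x\cdot0=0,\qquad x\cdot\s y=x\cdot y+x.
\end{gather*}
This theory proves every true bounded sentence \cite{HP98}. The theory $\PAm$ consists of $\Q$, the usual universal axioms for the nonnegative part of an ordered commutative ring, and the discreteness axiom $x<y\to\s x\leqslant y$.

\begin{example}
The theory $\PAm+{}$``some $i\leqslant\underline{100}$ is neither even nor odd'' is inconsistent. But if $\mathfrak c$ is the Skolem constant for $i$, then $\{0,\mathfrak c\}$ does not refute it. Take the nonnegative part of $\Z[\pi]$, with $\mathfrak c=\pi$ and with truncated subtraction for the Skolem functions of $\Q$. This structure is not discrete, but the set $D=\{0,\pi\}$ does not reveal that.
\end{example}

Call a formula \emph{rudimentary} if each of its quantifiers is bounded by a variable and each of its atomic formulas has a variable on at least one side. By naming the values of terms and bounding all witnesses by one variable, every $\Sigma_1$ formula becomes equivalent over $\ID$ to $\exists z\,\delta$ with $\delta$ rudimentary.

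Binary words are handled by the customary definitions (cf.\ \cite{Smu61,HP98}):
\begin{align*}
\Pow(w)&\equiv \underline1\leqslant w\wedge\forall d,e\leqslant w\,\big(d\cdot e=w\to d=\underline1\vee\exists d'\leqslant d\,(d=d'+d')\big),\\
\Spl(z,w,u,c)&\equiv \Pow(w)\wedge c<w\wedge z=u\cdot w+c,\\
\Par(u)&\equiv \exists v\leqslant u\,\big(u=v+v\vee u=\s(v+v)\big),\\
\Word(x)&\equiv \exists w\leqslant\s x\,\big(\Pow(w)\wedge x<w+w\big)\\
&\qquad\wedge\ \forall w,u,c\leqslant x\,\big(\Spl(x,w,u,c)\to\Par(u)\big).
\end{align*}
Thus $\Spl$ splits $z$ into a prefix $u$ and a suffix $c$. The formula $\Word(x)$ says that $x$ has a length and that each of its prefixes ends in $0$ or $1$. The theory $\ID$ proves $\forall x\,\Word(x)$.

\begin{definition}
\emph{Word formulas} are built from atomic formulas and formulas $\Pow(w)$ by the connectives, negation included, and by the quantifiers
\[
\forall w,u,c\leqslant z\,\big(\Spl(z,w,u,c)\to\cdots\big)\qquad\text{and}\qquad\forall v\leqslant z\,\big(\Word(v)\to\cdots\big),
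\]
where $z$ is a variable.
\end{definition}

Quantifiers of the first kind suffice for speaking about the subwords of a word. Those of the second kind turn any rudimentary formula into a word formula that is equivalent to it over $\ID$.

\begin{definition}
Let $B\supseteq\Q$ be a true theory. Let $\Theta$ be the class of word formulas or the class of rudimentary formulas. Let $G(x)$ be a bounded formula that holds of every natural number. For $\theta\in\Theta$ put
\[
[\theta]_G\ \equiv\ \forall x_1,\dots,x_k\,\big(G(x_1)\wedge\dots\wedge G(x_k)\to\theta(x_1,\dots,x_k)\big).
\]
A \emph{refutation predicate} for $B$ is a formula $\rho(y,x)\in\Theta$ such that, whenever $\N\models\rho(\gn\sigma,p)$, the theory $B+\sigma$ is refuted by a term set $\Lambda$ with $2^{|\Lambda|}\leqslant p$. The corresponding consistency statement is
\[
\CF(B+\sigma)\ \equiv\ \forall x\,\big(G(x)\to\neg\rho(\underline{\gn\sigma},x)\big).
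\]
\end{definition}

Suppose a text of $s$ symbols has a code of at least $4^s$, as in the usual codings. By Lemma~\ref{size}, any formula in $\Theta$ which defines ``$x$ codes, or bounds the code of, a Herbrand, tableau or cut-free sequent refutation of $B+\sigma$'' is a refutation predicate. A disjunction of refutation predicates is again one, so the three calculi can be treated together.

\begin{definition}
The theory $B$ is \emph{slow} for $(G,\Theta)$ if there is a constant $c_0$ with the following property. Whenever $\theta\in\Theta$ and $\Lambda$ refutes $B+[\theta]_G$, the formula $\theta$ has a counterexample in $\N$ with all entries less than $\max(c_0,2^{|\Lambda|})$.
\end{definition}

\begin{lemma}\label{self}
If $B$ is slow for $(G,\Theta)$, then for every refutation predicate $\rho\in\Theta$ there is a true $\Pi_1$ sentence $\kappa$ such that $B+\kappa\vdash\CF(B+\kappa)$.
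\end{lemma}

\begin{proof}
Choose $\delta\in\Theta$ such that $\exists z\,\delta(u,y,z)$ defines the graph of the diagonal function $\gn{\chi(v)}\mapsto\gn{\chi(\underline{\gn\chi})}$. Let $\chi(v)$ say that for all $u,y,z,z',x$ satisfying $G$,
\[
\neg\big(u=v\wedge z'=\underline{c_0}\wedge\delta(u,y,z)\wedge\rho(y,x)\big).
\]
Put $\kappa=\chi(\underline{\gn\chi})$. Then $\kappa=[\theta]_G$ with $\theta\in\Theta$. Every counterexample to $\theta$ satisfies $z'=c_0$, $y=\gn\kappa$ and $\rho(\gn\kappa,x)$.

Suppose that $\N\models\rho(\gn\kappa,p)$, with $p$ least. Some $\Lambda$ with $2^{|\Lambda|}\leqslant p$ refutes $B+\kappa$. So $\theta$ has a counterexample with entries less than $\max(c_0,2^{|\Lambda|})$. One entry is $c_0$, so this maximum is $2^{|\Lambda|}$. Hence $\rho(\gn\kappa,x)$ holds for some $x<p$, a contradiction.

So there is no such $p$, and $\kappa$ is true. To derive $\CF(B+\kappa)$, substitute the appropriate numerals for $u,y,z,z'$ in $\kappa$. The hypotheses about them are true bounded sentences and hence provable in $\Q$.
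\end{proof}

\begin{remark}\label{more}
If $\eta(x)\in\Theta$ holds of all natural numbers, then $\rho\vee\neg\eta$ is also a refutation predicate. So $B+\kappa$ can be made to prove $[\eta]_G$ as well. For example, $\eta(x)$ may say that $x$ is not a Hilbert-style refutation of ${\rm PA}$.
\end{remark}

\section{Herbrand Models over the Reals}

Throughout this section we fix a word formula $\theta$ and a term set $\Lambda$ for $\PAm+[\theta]_{\Word}$, and we put $n=|\Lambda|$. Let $\ell$ be least with $2^\ell>(28n^2)^2$, and let $N=2^{2\ell}$. Then $N<2^{22}n^8$. We construct a structure in which, as far as $\Lambda$ can see, $\PAm$ holds and the only words are $0,\dots,N-1$.

\subsection{Factoring a Power of Two}

Let $R=\Z[X,N/X]$, a subring of $\Z[X,X^{-1}]$. As an abelian group it is free, with basis $1$, $X^j$, $(N/X)^j$ for $j\geqslant1$. So for each $r\in R\setminus\Z$ there is a largest power of two $\mathsf w(r)$ with $r\in\Z+\mathsf w(r)R$, and we can write
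\[
r=\mathsf u(r)\,\mathsf w(r)+\mathsf c(r),\qquad \mathsf c(r)\in\Z,\quad 0\leqslant\mathsf c(r)<\mathsf w(r),\quad \mathsf u(r)\in R\setminus(\Z+2R).
\]

\begin{lemma}\label{divisors}
If $d,e\in R$ and $de$ is a power of two less than $N$, then $d,e\in\Z$.
\end{lemma}

\begin{proof}
Both are units of $\mathbb Q[X,X^{-1}]$. So, up to symmetry, $d=aX^b$ and $e=a'X^{-b}$ with $a,a'\in\Z$ and $b\geqslant0$. If $b>0$, then $N$ divides $a'$ and hence $de$, which is impossible.
\end{proof}

The next theorem is the analytic ingredient. It is proved in \cite{Book} that a monic real polynomial has absolute value at most $2$ on a set of measure at most $4$. The form below follows by rescaling.

\begin{theorem}[P\'olya]\label{polya}
Let $P$ be a real polynomial of degree $m\geqslant1$ with leading coefficient $a$, and let $M>0$. Then $\{z\in\RR:|P(z)|\leqslant M\}$ has Lebesgue measure at most $4(M/|a|)^{1/m}$.
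\end{theorem}

The elements of $R$ named by $\Lambda$ may have degree $2^{\Omega(n)}$, so we need an estimate that does not depend on the degree.

\begin{lemma}\label{generic}
For every $S\subseteq R\setminus\Z$ with $|S|\leqslant n^2$ there is a transcendental $\xi\in(2^\ell,2^{\ell+1})$ such that $|u(\xi)|\geqslant3$ for all $u\in S$.
\end{lemma}

\begin{proof}
Put $\xi=2^\ell z$ with $z\in[1,2]$. For $u\in S$ we have
\[
u(\xi)=c+\sum_{j=1}^m2^{\ell j}\big(a_jz^j+b_jz^{-j}\big),
\]
where the coefficients are integers, $m\geqslant1$ and $(a_m,b_m)\neq(0,0)$. Let $E_u$ be the set of $z\in[1,2]$ with $|u(\xi)|<3$.

Suppose $a_m\neq0$. Then $z^mu(\xi)$ is a polynomial in $z$ of degree $2m$ whose leading coefficient has absolute value at least $2^{\ell m}$. On $E_u$ it is bounded by $3\cdot2^m\leqslant6^m$. By Theorem~\ref{polya}, $E_u$ has measure at most $4\sqrt6\cdot2^{-\ell/2}$.

Suppose $b_m\neq0$. We argue in the same way with the variable $1/z\in[\frac12,1]$ and the bound $3^m$. Inversion is $4$-Lipschitz on $[\frac12,1]$, so $E_u$ has measure at most $16\sqrt3\cdot2^{-\ell/2}$.

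Hence the union of the sets $E_u$ has measure at most $28n^22^{-\ell/2}<1$, and its complement in $[1,2]$ contains a transcendental number.
\end{proof}

For the moment let $\xi$ be any transcendental number in $(2^\ell,2^{\ell+1})$. Regard $R$ as a subring of $\RR$ through $X\mapsto\xi$. Let
\[
R^*=R+Y\,\RR[Y],
\]
ordered so that $Y$ is positive and infinitely large. Its finite elements are those of $R$. Let $h\colon R^*\to R$ be the homomorphism that takes the constant term. If a nonzero $r\in R$ divides $h(a)$ in $R$, then $a/r\in R^*$. For $a\in R^*$ put
\[
a^+=a\quad\text{if }a\geqslant0,\qquad\qquad a^+=h(a)+Y\quad\text{if }a<0.
\]
In both cases $a^+\geqslant0$ and $h(a^+)=h(a)$.

Let $\A$ be the nonnegative part of $R^*$, with the Skolem symbols interpreted as follows.

\begin{enumerate}
\item[(S1)] Predecessor and subtraction, the two Skolem functions of $\Q$, are $(x-1)^+$ and $(y-x)^+$.
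\item[(S2)] In each occurrence of $\neg\Pow(w)$, the witnesses $(d,e)$ are
\[
\begin{cases}
(3,\ w/3)&\text{if }h(w)=0,\\
(\xi,\ w/\xi)&\text{if $h(w)$ is a power of two and }h(w)\geqslant N,\\
(w/2^j,\ 2^j)&\text{otherwise, where $j$ is largest with }h(w)\in2^jR.
\end{cases}
\]
\item[(S3)] In each occurrence of $\neg\Word(x)$, the witnesses $(w,u,c)$ for the second disjunct are $\big(\mathsf w(r),\mathsf u(r)^+,\mathsf c(r)\big)$ if $r=h(x)\notin\Z$. Otherwise they are $(0,0,0)$.
\item[(S4)] For every other existential subformula $\exists v\,\psi(v,\bar y)$, the witness at $\bar a$ is the least $m$ with $\N\models\psi(m,h(\bar a))$, provided that all $h(a_i)$ lie in $\N$ and such an $m$ exists. Otherwise it is $0$.
\end{enumerate}
In (S2) and (S3) the later witnesses ignore the earlier ones among their arguments.

For each function symbol $f$, arithmetical or Skolem, the Laurent polynomial $h(f(\bar a))$ is determined by the Laurent polynomials $h(\bar a)$, through a rule that involves neither $\xi$ nor the order. This is the reason for introducing $Y$: truncated subtraction would not have this property. By induction on terms, the set
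\[
V=\{h(t^\A):t\in\Lambda\}\subseteq R
\]
does not depend on $\xi$. We may therefore choose $\xi$ by applying Lemma~\ref{generic} to the set $\{\mathsf u(r):r\in(V-V)\setminus\Z\}$. Since $|\mathsf u(r)|\geqslant3$ and $0\leqslant\mathsf c(r)<\mathsf w(r)$, we obtain
\begin{equation}\label{star}
|r|>2\,\mathsf w(r)\geqslant2\qquad\text{for all }r\in(V-V)\setminus\Z.
\end{equation}
Let $D$ be the set of values of $\Lambda$ in $\A$. The finite elements of $D$ lie in $V$, and $V\subseteq V-V$ because $0\in V$.

\subsection{The Main Theorem for $\PAm$}

\begin{theorem}\label{lower}
Let $\theta$ be a word formula. If a term set with $n$ elements refutes $\PAm+[\theta]_{\Word}$, then $\theta$ has a counterexample with all entries less than $2^{22}n^8$.
\end{theorem}

So a cut-free refutation is exponentially longer than the shortest counterexample written in binary.

\begin{theorem}\label{main}
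Let $\rho$ be any word formula that is a refutation predicate for $\PAm$. There is a true $\Pi_1$ sentence $\kappa$ such that
\[
\PAm+\kappa\ \vdash\ \forall x\,\big(\Word(x)\to\neg\rho(\underline{\gn\kappa},x)\big).
\]
That is, $\PAm+\kappa$ is consistent and proves its own cut-free consistency.
\end{theorem}

Both theorems follow from five lemmas about $\A$. Let $W$ be the set of powers of two less than $N$.

\begin{lemma}\label{axioms}
The axioms of $\PAm$ are $D$-true in $\A$.
\end{lemma}

\begin{proof}
Let $a<b$ be in $D$. Then $b-a$ is infinite, or else it equals $h(b)-h(a)\in V-V$. In the latter case it is a positive integer or, by \eqref{star}, greater than $2$. So $b-a\geqslant1$. This gives discreteness. Taking $a=0$ and using (S1), it also gives the predecessor axiom. The axiom defining $\leqslant$ holds by (S1). The remaining axioms are universal and true in all of $\A$.
\end{proof}

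\begin{lemma}\label{powers}
{\rm(a)} If $w\in W$, then $\A\models_D\Pow(w)$.

{\rm(b)} If $w\in(D\cup\N)\setminus W$, then $\A\models_D\neg\Pow(w)$.
\end{lemma}

\begin{proof}
(a) Let $de=w$ in $\A$. Degrees in $Y$ add, so $d,e\in R$. By Lemma~\ref{divisors}, $d,e\in\N$. So $d=1$, or $d$ is even and (S4) supplies $d/2$.

(b) We may assume $w\geqslant1$. In each case of (S2) we have $de=w$ and $h(d)\notin2R$, so $d$ is not of the form $d'+d'$. It remains to check that $d>1$ and $e\geqslant1$, since these also give $d,e\leqslant w$.

In the first case $w$ is infinite, and in the second $1<\xi<N\leqslant w$. In the third case $e=2^j\geqslant1$, and there are three possibilities. If $w$ is infinite, so is $d$. If $w\in\N$, then $w$ is not a power of two, so $d\geqslant3$. Otherwise $w\in V\setminus\Z$ and $2^j\leqslant\mathsf w(w)$, so $d>2$ by \eqref{star}.
\end{proof}

\begin{lemma}\label{split}
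Let $z\in\N$ and $w,u,c\in D$. Either $\A\models_D\neg\Spl(z,w,u,c)$, or $w,u,c\in\N$ and $\N\models\Spl(z,w,u,c)$.
\end{lemma}

\begin{proof}
Suppose the first alternative fails. Then $c<w$ and $z=uw+c$, and $w\in W$ by Lemma~\ref{powers}(b). So $u$ and $c$ are finite, and $c=z-uw\in\Z+wR$. If $c\notin\Z$, then \eqref{star} gives $c>2\,\mathsf w(c)\geqslant2w$, a contradiction. So $c\in\N$ and $uw\in\Z$. Comparing coordinates in $R$ gives $u\in\N$.
\end{proof}

\begin{lemma}\label{words}
{\rm(a)} If $x\in\{0,\dots,N-1\}$, then $\A\models_D\Word(x)$.

{\rm(b)} If $x\in D\setminus\{0,\dots,N-1\}$, then $\A\models_D\neg\Word(x)$.
\end{lemma}

\begin{proof}
(a) For the first conjunct, (S4) supplies $w=1$ if $x=0$, and otherwise the largest power of two not exceeding $x$. This lies in $W$, so Lemma~\ref{powers}(a) applies. For the second conjunct, Lemma~\ref{split} leaves only the case $u\in\N$, where (S4) supplies $\lfloor u/2\rfloor$.

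(b) Suppose $x\geqslant N$. For each $w\in D$, either $w\in W$ and $w+w\leqslant N\leqslant x$, or $\neg\Pow(w)$ is $D$-true. So the first disjunct of $\neg\Word(x)$ is $D$-true.

Suppose $x<N$. Then $x\in V\setminus\Z$, so $x>2\,\mathsf w(x)$ by \eqref{star}. Hence $\mathsf w(x)\in W$ and $\mathsf u(x)>1$. The three witnesses in (S3) are therefore at most $x$, and they form a $D$-true splitting of $x$ by Lemma~\ref{powers}(a). Since $\mathsf u(x)\notin\Z+2R$, applying $h$ shows that $\mathsf u(x)$ is neither $v+v$ nor $\s(v+v)$ for any $v$ in $\A$. So the second disjunct is $D$-true.
\end{proof}

\begin{lemma}\label{absolute}
Let $\bar a$ be natural numbers less than $N$. If $\N\models\theta(\bar a)$, then $\A\models_D\theta(\bar a)$.
\end{lemma}

\begin{proof}
Push the negations inward and argue by induction on the construction of $\theta$ as a word formula. Literals and connectives are immediate. Lemma~\ref{powers} covers $\Pow$ and $\neg\Pow$.

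At an existential quantifier of either kind, (S4) supplies true witnesses. They are bounded by a parameter, so they are less than $N$. The side condition is $D$-true by Lemma~\ref{words}(a) or Lemma~\ref{powers}(a), and the matrix is $D$-true by the induction hypothesis.

At a universal quantifier, consider values from $D$ that satisfy the bound. By Lemma~\ref{words}(b) or Lemma~\ref{split}, either the negation of the side condition is $D$-true, or the values are natural numbers that satisfy it in $\N$. In the latter case the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{lower} and~\ref{main}]
Suppose that $\theta$ has no counterexample with all entries less than $N$. Let $\bar a$ be a tuple from $D$. If some $a_i$ lies outside $\{0,\dots,N-1\}$, then $\neg\Word(a_i)$ is $D$-true by Lemma~\ref{words}(b). Otherwise $\theta(\bar a)$ is $D$-true by Lemma~\ref{absolute}. So $[\theta]_{\Word}$ is $D$-true. With Lemma~\ref{axioms}, this shows that $\Lambda$ does not refute $\PAm+[\theta]_{\Word}$. Since $N<2^{22}n^8$, Theorem~\ref{lower} follows.

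Choose $c_0$ with $2^{22}n^8\leqslant\max(c_0,2^n)$ for all $n$. Then $\PAm$ is slow for $\Word$ and word formulas, and Lemma~\ref{self} gives Theorem~\ref{main}.
\end{proof}

\section{Herbrand Consistency over Other Base Theories}

We first note where the weakness of $\PAm$ was used. We then treat stronger bases, with a different side condition, and finally $\Q$, with none.

\subsection{The Role of Parity}

The structure $\A$ has two limitations. A true universal sentence may fail at its non-integer points. It also contains elements that are neither even nor odd.

The second limitation is not an accident of the proof. Suppose $de=2^{2^n}$ and $d=2j+1>1$. Then $(2j)^{2^n}=d\cdot e\,j^{2^n}$. On the other hand $(2j)^{2^n}=1+dq_n$, where $q_1=2j-1$ and $q_{i+1}=2q_i+dq_i^2$. So $d$ divides $1$. Thus, given $\forall u\,\Par(u)$, one can verify $\Word(2^{2^n})$ with $O(n)$ terms. A base that contains this axiom needs another side condition.

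\subsection{The Main Theorem for Tame Theories}

\begin{definition}
A function $\N^k\to\N$ is \emph{piecewise polynomial} if there are finitely many polynomials over $\mathbb Q$, called its \emph{pieces}, such that at each point it agrees with one of them. A theory $B\supseteq\Q$ is \emph{tame} if it has only finitely many Skolem symbols, and these can be interpreted on $\N$ by piecewise polynomial functions so that all axioms of $B$ are $\N$-true.
\end{definition}

The theory $\PAm$ is tame. It remains so after adding any set of true universal sentences, and finitely many axioms of division with remainder by a fixed number.

Let $\langle u,v\rangle=\frac12(u+v)(u+v+1)+u$ be the Cantor pairing function. Its graph is defined by an equation. Put
\[
G_C(x)\ \equiv\ \forall i\leqslant x^C\ \exists u,v\leqslant i\ \big(i=\langle u,v\rangle\big).
\]
The theory $\ID$ proves $\forall x\,G_C(x)$ for each $C$.

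\begin{theorem}\label{tame}
For every tame theory $B$ there is a $C$ such that $B$ is slow for $G_C$ and rudimentary formulas.
\end{theorem}

This time we stay in the standard model and look for a pair that the terms of $\Lambda$ cannot decode. The counting of computation paths is in the style of lower bounds for algebraic computation trees \cite{Ben83}.

\begin{proof}
Regard $0,\s,+,\cdot$ as functions with one piece. Let $K\geqslant2$ be an integer that bounds the number of pieces, and their degrees, for these functions and for the Skolem functions of $B$. Take $C\geqslant7\log_2K$.

Let $\Lambda=\{t_1,\dots,t_n\}$ be a term set, listed with subterms first. Suppose that the rudimentary formula $\theta$ has no counterexample with all entries less than $2^n$. We show that $\Lambda$ does not refute $B+[\theta]_{G_C}$. Put $H=K^{3n}$. For $i\in\N$, expand $\N$ to a structure $\A_i$ as follows.
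\begin{itemize}
\item The Skolem symbols of $B$ have their piecewise polynomial interpretations.
\item The Skolem symbol of each occurrence of $\neg G_C$ is the constant function $i$.
\item A Skolem symbol of $\theta$ gives the least witness if all its arguments are less than $H$ and a witness exists. Otherwise it gives $0$.
\end{itemize}

A \emph{run} is a sequence $P_1,\dots,P_n\in\mathbb Q[X]$ built by the following rules, where $t_j=f(t_{j_1},\dots,t_{j_k})$.
\begin{itemize}
\item If $f$ is arithmetical or belongs to $B$, then $P_j=P(P_{j_1},\dots,P_{j_k})$ for some piece $P$ of $f$.
\item If $f$ belongs to $\neg G_C$, then $P_j=X$.
\item If $f$ belongs to $\theta$, then $P_j=f(P_{j_1},\dots,P_{j_k})$ when these arguments are constants in $\N$, and $P_j=0$ otherwise.
\end{itemize}
There are at most $K^n$ runs, and every partial run extends to a run. The set $F$ of polynomials occurring in runs has at most $nK^n$ members, each of degree at most $K^n$.

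Call $i$ \emph{exceptional} if $P(i)\in\{0,\dots,H-1\}$ for some nonconstant $P\in F$. Since $n\leqslant K^n/2$, at most $nK^{2n}H\leqslant H^2/2$ numbers are exceptional.

If $i$ is not exceptional, there is a run with $t_j^{\A_i}=P_j(i)$ for all $j$. We build it by induction on $j$. In the first rule, choose a piece that gives the correct value. The second rule is immediate, and so is the third when the arguments are constant. If some argument in the third rule is nonconstant, its value is at least $H$, so $t_j$ has the value $0$, as required. It follows that every value of $\Lambda$ in $\A_i$ that is less than $H$ is a constant member of $F$.

There are at most $n^2K^{2n}<H^2/2$ pairs of constant members of $F$. So among the $H^2$ numbers $\langle u,v\rangle$ with $u,v<H$, there is a non-exceptional $i$ whose components are not both constants in $F$. Let $D$ be the set of values of $\Lambda$ in $\A_i$. Pairing is injective, so $i$ is not a pair of elements of $D$. Also
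\[
i<2H^2\leqslant K^{7n}\leqslant(2^n)^C.
\]
Hence $\neg G_C(a)$ is $D$-true for every $a\geqslant2^n$.

If all entries of $\bar a$ are less than $2^n$, then $\theta(\bar a)$ is true. Its quantifiers range over numbers less than $H$, where the Skolem functions give true witnesses, so it is $D$-true. Thus $[\theta]_{G_C}$ is $D$-true. The axioms of $B$ are $\N$-true and hence $D$-true. So $B$ is slow, with $c_0=0$.
\end{proof}

\begin{corollary}\label{cortame}
Let $B$ consist of $\PAm$, finitely many axioms of division by fixed numbers, and an r.e.\ set of true universal sentences. There is a $C$ such that, for every rudimentary refutation predicate for $B$, some true $\Pi_1$ sentence $\kappa$ satisfies $B+\kappa\vdash\CF(B+\kappa)$ with the side condition $G_C$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{tame} and Lemma~\ref{self}.
\end{proof}

For example, if ${\rm ZFC}$ is consistent, then $B$ may contain all its universal arithmetical theorems.

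\subsection{The Main Theorem for $\Q$}

Let $\N_\infty=\N\cup\{\infty\}$. Here $\infty$ is the largest element, $\infty\cdot0=0\cdot\infty=0$, and every other operation involving $\infty$ gives $\infty$. Let $\varepsilon(x)$ be any conjunction of atomic formulas that is true of $\infty$ and includes $\s x=x$.

\begin{theorem}\label{slowQ}
The theory $\Q$ is slow for $\neg\varepsilon$ and rudimentary formulas.
\end{theorem}

\begin{proof}
Let $|\Lambda|=n$, and suppose that $\theta$ has no counterexample with all entries at most $n$. Interpret each Skolem symbol in $\N$ by the least witness, or by $0$ if there is none. Choose $m\leqslant n$ that is not the value of any term in $\Lambda$.

Let $\N_m=\{0,\dots,m,\infty\}$ be the quotient of $\N_\infty$ that identifies all elements above $m$. The quotient map preserves atomic formulas, so $\N_m\models\varepsilon(\infty)$. In $\N_m$, let a Skolem function give $\infty$ if some argument is $\infty$, and its value in $\N$ otherwise. The latter value is at most the largest argument. By induction, each term has in $\N_m$ either the value $\infty$ or its value in $\N$. So $m\notin D$.

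Injectivity of the successor fails in $\N_m$ only for the pair $m,\infty$, so it is $D$-true. The predecessor and subtraction witnesses are correct at finite arguments, and the witness $\infty$ is correct whenever one is required at $\infty$. The other axioms of $\Q$ hold throughout $\N_m$.

Let $\bar a$ be a tuple from $D$. If some $a_j=\infty$, then $\varepsilon(a_j)$ holds. Otherwise $\theta(\bar a)$ is true in $\N$, and its quantifiers range over numbers at most $m$. Each of its literals compares a term with such a number, so it has the same truth value in $\N$ and in $\N_m$. Hence $\theta(\bar a)$ is $D$-true. So $\Lambda$ does not refute $\Q+[\theta]_{\neg\varepsilon}$. As $n<2^n$, the theory $\Q$ is slow.
\end{proof}

\begin{corollary}\label{corQ}
Let $\rho$ be a rudimentary refutation predicate for $\Q$. Suppose that, for some $b\geqslant1$ and some $r$,
\[
\Q\vdash\rho(y,x)\to\forall u\leqslant x\,(x\neq u\cdot\underline b+\underline r).
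\]
Then there is a true $\Pi_1$ sentence $\kappa$ with $\Q+\kappa\vdash\forall x\,\neg\rho(\underline{\gn\kappa},x)$.
\end{corollary}

\begin{proof}
Take $\varepsilon(x)\equiv\s x=x\wedge x\leqslant x\wedge x=x\cdot\underline b+\underline r$. Then $\Q\vdash\rho(y,x)\to\neg\varepsilon(x)$, so the side condition is redundant. Apply Theorem~\ref{slowQ} and Lemma~\ref{self}.
\end{proof}

The hypothesis holds, for instance, if $\rho$ has a conjunct saying in this way that a code does not end with a left bracket.

\section{Conclusions}

The second incompleteness theorem for cut-free consistency does not extend to all theories containing $\Q$. Any definition of Herbrand consistency for which the proof requested in \cite{Sal10} could be given must differ, over $\PAm$, from all the word arithmetizations of Section~2. Three points summarize the argument.

\smallskip
\noindent(1) Totality of multiplication does not by itself force the theorem. A short refutation can name huge numbers, but it must also prove that they are codes.

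\noindent(2) In $\PAm$ this takes exponentially many terms (Theorem~\ref{lower}). Each instance of discreteness excludes only a small set of real factors of $N$, whatever the degree of the terms involved.

\noindent(3) Consistency strength does not force the theorem either. The self-verifying theory may contain any given true $\Pi_1$ statement about words (Remark~\ref{more}), or any r.e.\ set of true universal sentences (Corollary~\ref{cortame}).
\smallskip

These results do not bear on the $\Pi_1$-separation of the theories $\ID+\Omega_m$, which motivated much of the earlier work. They also leave open where, between $\PAm$ and $\ID$, the theorem begins to hold.

\begin{question}
For the usual word arithmetizations, does the second incompleteness theorem for tableau consistency hold for all consistent finite extensions of $\PAm+\forall u\,\Par(u)$?
\end{question}

\begin{question}
Is there a bounded formula $G$ with $\ID\vdash\forall x\,G(x)$ such that open induction is slow for $G$ and rudimentary formulas?
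\end{question}

\end{document}
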